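\documentclass{amsart}

\usepackage{amssymb, amsfonts}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Gm}{{\mathbb G}_{\mathrm m}}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ri}{\mathcal{O}}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\SL}{\mathbf{SL}}

\newcommand{\ff}{{\mathfrak f}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\ad}{\mathrm{ad}}

\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\loc}{Loc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}

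\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title[Parahoric subgroups and products of two powers]
{Parahoric subgroups, products of two powers, and the canonical measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50 (primary); 20G25, 14E18, 03C60 (secondary)}
\keywords{Parahoric subgroups, Denef-Pas language, canonical measure}

\begin{document}

\begin{abstract}
Gordon and Roe proved that the parahoric subgroups of a reductive $p$-adic
group are definable in the Denef-Pas language, and deduced that the canonical
Haar measure is motivic. We give a simpler proof. In large residue
characteristic, an element belongs to the parahoric at a point $x$ of the
building exactly when it can be written as $a^nb^n$, where $a$ and $b$ fix $x$
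and are rational over a certain unramified extension. The exponent and the
degree of the extension do not depend on the field, so this is a first-order
condition. It applies in the same way to tori, quasi-split groups and their
inner forms.
\end{abstract}
\maketitle

\section{Introduction}

Motivic integration, in the form given to it by R.~Cluckers and F.~Loeser
\cite{CL08}, applies to a reductive $p$-adic group once the subgroups and
measures of interest have been described by formulas that do not depend on the
local field. This note gives a short formula for parahoric subgroups.

Unramified groups and their hyperspecial subgroups were treated in \cite{CHL}.
For ramified groups, \cite[Lemma 3.4]{CGH} provides a definable group that
contains the parahoric with finite index. To get the parahoric itself one has
to single out the identity component of a special fibre. This was achieved by
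J.~Gordon and D.~Roe \cite{GR}, whose proof is the only earlier one known to us.
It has three stages. Tori are handled by means of the Kottwitz homomorphism and
a resolution by an induced torus. Quasi-split groups are handled by writing
elements of the parahoric as words of bounded length in the torus and the affine
root subgroups, as in \cite{CGH}. Inner forms are then reached by twisted
descent.

We replace the three stages by one identity,
\[
\bG(F)_{x,0}=\bG(F)\cap\{a^nb^n : a,b\in \bG(F')_x\}.
\]
Here $\bG(F')_x$ is the full stabilizer of $x$ over an unramified extension
$F'/F$, and both $n$ and $[F':F]$ are independent of $F$. Raising to the $n$th
power kills the group of components, while the identity component is so close
to being divisible that nothing in it is lost. The stabilizer, in turn, is cut
out by lower bounds on the valuations of matrix entries. Thus we need no
Kottwitz homomorphism, no resolution, no bound on the length of words in root
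subgroups, and no division into cases.

The ingredients are familiar. Lemma~\ref{lem:exponent} is the usual norm
argument. Lemma~\ref{lem:roots} is a variation on the topological Jordan
decomposition \cite{Spice}, and products of two powers are a standard theme in
Waring problems for groups (see \cite{HLS}). Lemma~\ref{lem:matrix} is a known
description of stabilizers, proved by the common device of making a rational
point hyperspecial over a ramified extension (see, e.g., \cite{PR}). The
encoding of reductive groups is taken from \cite{CHL,CGH,GH}, and the passage
from parahorics to measures follows \cite{GR}. Our contribution is the identity
above and its use as a definition.

Section~\ref{sec:powers} proves the identity, and involves no logic.
Section~\ref{sec:groups} turns it into a formula. Theorem~\ref{thm:main}
contains Propositions 3 and 5 of \cite{GR}, on tori and on parahorics, and
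Theorem~\ref{thm:measure} is their Theorem 6, on the canonical measure.

\section{Parahorics and stabilizers}\label{sec:powers}

Let $F$ be a non-Archimedean local field, of any characteristic, with ring of
integers $\ri_F$ and residue field $k_F$ of characteristic $p$. We write $\ord$
for the normalized valuation of $F$ and for its extension to algebraic
extensions. Let $K$ be the maximal unramified extension of $F$.

Throughout this section, $\bG$ is a connected reductive $F$-group with absolute
Weyl group $W$, and $E/F$ is a finite Galois extension that splits $\bG$, with
ramification index $e$. We set
\begin{equation}\label{eq:nd}
n=e\,|W|,\qquad d=(n^{\dim\bG})!\,.
\end{equation}

\subsection{Background from Bruhat-Tits theory}

Let $x$ be a point of the enlarged building $\cB(\bG,F)$. For
$F\subset F'\subset K$, let $\bG(F')_x$ be the stabilizer of $x$ in $\bG(F')$,
which is a bounded group, and let $\bG(F')_{x,0}\subset \bG(F')_x$ be the
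parahoric subgroup. Two facts from the construction of these groups will be used.

\begin{enumerate}
\item[(B1)] There is a smooth affine $\ri_F$-group scheme $\cP$, with generic
fibre $\bG$ and connected special fibre, such that
$\cP(\ri_{F'})=\bG(F')_{x,0}$ for all such $F'$. In particular
$\bG(F)_{x,0}=\bG(F)\cap\bG(K)_{x,0}$. See \cite[4.6.28, 5.1.9, 5.2.6]{BT2}.

\item[(B2)] Let $\bS$ be a maximal $K$-split torus whose apartment contains $x$,
with centralizer $\bT$ and normalizer $\bN$. Since $\bG$ is quasi-split over $K$
by Steinberg's theorem, $\bT$ is a maximal torus of a Borel $K$-subgroup. Let
$\cT^\circ$ be the identity component of its N\'eron model $\cT$. Then
$\bG(K)_{x,0}$ is normal in $\bG(K)_x$, and
\[
\cT^\circ(\ri_K)\subset \bG(K)_{x,0},\qquad
\bG(K)_x\subset \bG(K)_{x,0}\,\bN(K).
\]
See \cite[7.1.8]{BT1} and \cite[4.6.3, 4.6.7, 4.6.28]{BT2}.
\end{enumerate}
When $\bG$ is a torus, $\cP$ is the identity component of its N\'eron model.

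\subsection{Products of two powers}

\begin{lem}\label{lem:exponent}
If $a\in\bG(K)_x$, then $a^n\in\bG(K)_{x,0}$.
\end{lem}

\begin{proof}
By (B2) we may assume that $a\in\bN(K)$. The group $\bN(K)/\bT(K)$ embeds in
$W$, so $t=a^{|W|}$ lies in the bounded group $\bT(K)\cap\bG(K)_x$. It suffices
to show that $t^e\in\cT^\circ(\ri_K)$.

The extension $EK/K$ has degree $e$. It splits $\bG$, and hence also $\bT$,
because $\bT$ lies in a Borel $K$-subgroup. Identify $\bT_{EK}$ with $\Gm^\ell$
and put $\cR=\Res_{\ri_{EK}/\ri_K}\Gm^\ell$. As an open subscheme of an affine
space, $\cR$ is smooth with connected fibres. By the N\'eron mapping property
\cite[\S 10.1]{BLR}, the norm $\cR_K=\Res_{EK/K}\bT_{EK}\to\bT$ extends to a
homomorphism $\cR\to\cT$, and by connectedness this factors through
$\cT^\circ$. Being bounded, $t$ lies in $(\ri_{EK}^\times)^\ell=\cR(\ri_K)$,
and its norm is $t^e$.
\end{proof}

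\begin{lem}\label{lem:roots}
Suppose that $p\nmid n$, and let $F'/F$ be a finite unramified extension of
degree divisible by $d$. Then every $g\in\cP(\ri_F)$ has the form $a^nb^n$ with
$a,b\in\cP(\ri_{F'})$.
\end{lem}

\begin{proof}
Let $su$ be the Jordan decomposition of the image of $g$ in $\cP(k_F)$. A
rational semisimple element of a connected linear algebraic group lies in a
torus defined over the ground field \cite[13.3.6, 13.3.8]{Springer}, so $s$ lies
in a $k_F$-torus of the special fibre. The geometric $n$th roots of $s$ in this
torus form a nonempty set with at most $n^{\dim\bG}$ elements. Frobenius
permutes this set, so its $d$th power acts trivially, and all these roots are
rational over $k_{F'}$. By smoothness, one of them lifts to some
$a\in\cP(\ri_{F'})$.

Now $a^{-n}g$ reduces to $u$, whose order is a power of $p$. The kernel of
reduction is pro-$p$, so $a^{-n}g$ lies in a pro-$p$ subgroup of
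$\cP(\ri_{F'})$. On that subgroup the $n$th power map is bijective, which gives
$b$ with $b^n=a^{-n}g$.
\end{proof}

\begin{prop}\label{prop:powers}
Suppose that $p\nmid n$, and let $F'/F$ be a finite unramified extension of
degree divisible by $d$. Then for every $x\in\cB(\bG,F)$,
\[
\bG(F)_{x,0}=\bG(F)\cap\{a^nb^n : a,b\in \bG(F')_x\}.
\]
\end{prop}

\begin{proof}
Lemma~\ref{lem:roots} shows that the left side is contained in the right. By
Lemma~\ref{lem:exponent}, the right side is contained in
$\bG(F)\cap\bG(K)_{x,0}=\bG(F)_{x,0}$.
\end{proof}

\begin{example}
Let $p$ be odd and let $\bG$ be the norm one torus of a ramified quadratic
extension, so that $n=2$. All of $\bG(F')$ fixes $x$. Its elements reduce to
$\pm1$, and the squares are those that reduce to $1$; these form the parahoric.
For $\bG\times\Gm$ the passage to $F'$ is essential, since the parahoric
contains $\ri_F^\times$, and not every unit is a product of squares in $F$.
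\end{example}

\section{Definability}\label{sec:groups}

``Definable'' will mean definable in the Denef-Pas language, whose variables
range over $F$, $k_F$ and $\Z$; see \cite[Appendix B]{CGH} for this language and
for motivic functions and measures. We write $Y(F)$ for the interpretation of a
definable set $Y$ in $F$, and $\loc_M$ for the collection of local fields with
$p>M$.

A finite extension of $F$ of degree $D$ is encoded as $F^D$, with a
multiplication that depends on parameters. Polynomial equations and quantifiers
over the extension then become equations and quantifiers over $F$. For a fixed
$\rho\in\Q$, the condition $\ord(u)\ge\rho$ is definable too: it says that $u=0$
or that the determinant of multiplication by $u$ has valuation at least $D\rho$.

\subsection{Fixed choices and families of groups}\label{sub:family}

We recall the setting of \cite[\S 3.1]{CGH} and \cite[\S\S 2.1--2.2]{GH}, which
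is also that of \cite{GR}. The fixed choice $\Xi$ consists of a based root
datum, a finite group $\Gamma$ acting on it, and a normal subgroup
$I\subset\Gamma$ of order $e$. Let $\bH$ be the pinned split reductive group
over $\Z$ with this root datum. We write $\bT_\bH$ for its split maximal torus,
$X$ for the cocharacter lattice, $\Phi^\vee$ for the set of coroots, and
$\theta_\sigma$ for the pinned automorphism given by $\sigma\in\Gamma$. Fix a
closed embedding $\bH\subset\SL_r$ over $\Z$ in which $\bT_\bH$ is diagonal,
with weights $\chi_1,\dots,\chi_r$, and do the same for the adjoint group
$\bH^\ad$. The maps $\theta_\sigma$ and the action $\Ad$ of $\bH^\ad$ on $\bH$
are given by fixed polynomials in the matrix entries.

A point $z^\ast$ of the definable set $Z_\Xi^\ast$ encodes a Galois extension
$E/F$ together with the matrices of its automorphisms. These identify
$\gal(E/F)$ with $\Gamma$ and the inertia group with $I$. We put $L=E^I$. A
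point $z=(z^\ast,\zeta)$ of the definable set $Z_\Xi$ encodes in addition a
cocycle $\zeta:\Gamma\to\bH^\ad(E)$ for the action $\theta_\sigma\circ\sigma$.
It determines the $F$-form $\bG_z$ of $\bH$ for which $\sigma\in\Gamma$ acts on
$\bG_z(E)=\bH(E)$ by
\[
\sigma_z=\Ad(\zeta_\sigma)\circ\theta_\sigma\circ\sigma .
\]
The fixed points of this action form a definable family $\cG\to Z_\Xi$ with
$\cG_z(F)=\bG_z(F)$. The trivial cocycle gives the quasi-split inner form
$\bG_{z^\ast}$.

For a finite extension $\Omega/F$, we identify the apartment of $\bT_\bH$ in
$\cB(\bH,\Omega)$ with $X\otimes\R$. The origin has stabilizer
$\bH(\ri_\Omega)$, and $t\in\bT_\bH(\Omega)$ acts by the translation with
$\chi(t\cdot0)=-\ord\chi(t)$ for all characters $\chi$. As $\Omega$ grows, these
buildings embed equivariantly in one another, compatibly with this
identification \cite[\S 2.6]{Tits}. The group $\bH^\ad(\Omega)$ acts on
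$\cB(\bH,\Omega)$, trivially on the central factor, and we regard
$\cB(\bH^\ad,\Omega)$ as the subspace with central coordinate zero. Its standard
apartment is $\R\Phi^\vee$. When $p\nmid e$, tame descent
\cite[2.6.1]{Tits}, \cite{Prasad} identifies $\cB(\bG_z,F)$ with the set of
points of $\cB(\bH,E)$ fixed by all the $\sigma_z$.

Finally, the statements of \cite{GR} refer to a \emph{parahoric indexing set}
$\cF$ and to the definable subset $Z_{\Xi,\cF}\subset Z_\Xi$ over which it
labels the facets of an alcove. A label $\ff\in\cF$ stands for the barycentre
$x_\ff\in\Q\Phi^\vee$ of a facet of the standard alcove; this point is computed
from the fixed choices \cite[\S 3.2]{CGH}, \cite[\S 2.1]{GH}. The subgroup
$\bG_z(F)_\ff$ is the parahoric at the image of $x_\ff$ under the inner twisting
that comes with $z$. In the coordinates of \cite{GH} this twisting is the
identity of $\bH_E$. So as not to depend on any such normalization, we shall
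allow an arbitrary twisting $\Ad(h)$, with $h\in\bH^\ad(E)$ as a parameter.

\subsection{Definability of parahorics}

\begin{lem}\label{lem:matrix}
Let $x,y\in X\otimes\Q$, let $\Omega/F$ be finite, and let $g\in\bH(\Omega)$.
Then $gx=y$ if and only if
\[
\ord(g_{ij})\ge\chi_j(x)-\chi_i(y)\qquad(1\le i,j\le r).
\]
\end{lem}

\begin{proof}
Neither condition changes when $\Omega$ is enlarged, so we may assume that
$x=s\cdot0$ and $y=t\cdot0$ with $s,t\in\bT_\bH(\Omega)$. Then $gx=y$ means that
$t^{-1}gs\in\bH(\ri_\Omega)$, that is, that all the entries
$\chi_i(t)^{-1}g_{ij}\chi_j(s)$ are integral.
\end{proof}

\begin{thm}\label{thm:main}
For each $\Xi$ there is $M>0$ with the following property. For every
$x\in\Q\Phi^\vee$ there are a definable set $Z_{\Xi,x}$ and a definable family
$\cG_x\to Z_{\Xi,x}$ such that, for all $F\in\loc_M$,
\begin{align*}
Z_{\Xi,x}(F)&=\{(z,h): z\in Z_\Xi(F),\ h\in\bH^\ad(E),\ hx\in\cB(\bG_z,F)\},\\
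(\cG_x)_{(z,h)}(F)&=\bG_z(F)_{hx,0}.
\end{align*}
In particular, for each $\ff\in\cF$ the subgroups $\bG_z(F)_\ff$ form a
definable family over $Z_{\Xi,\cF}$. If $\bH$ is a torus, the groups of
$\ri_F$-points of the connected N\'eron models of the $\bG_z$ form a definable
family over $Z_\Xi$.
\end{thm}

\begin{proof}
The integers $n$ and $d$ of \eqref{eq:nd} depend only on $\Xi$. Take $M\ge n$,
large enough for the encoding of \S\ref{sub:family} to be valid.

The point $hx$ is fixed by $\sigma_z$ exactly when
$h^{-1}\zeta_\sigma\,\theta_\sigma(\sigma h)$ carries $\theta_\sigma(x)$ to $x$.
Hence $Z_{\Xi,x}$ is definable, by Lemma~\ref{lem:matrix} for $\bH^\ad$.

Let $\phi\in\ri_L[\xi]$ be monic of degree $d$ with irreducible reduction. Such
polynomials exist, and they form a definable set. Put $F'=L[\xi]/(\phi)$ and
$E'=E[\xi]/(\phi)$. Then $F'/F$ is unramified of degree divisible by $d$. Since
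$E/L$ is totally ramified, $E'$ is a field, and it is Galois over $F'$ with
group $I$ acting on the coefficients. Define $\cG_x$ by the following condition
on $g\in\cG_z$: \emph{there exist $\phi$ as above and $a,b\in\bH(E')$ such that}
\begin{enumerate}
\item[(i)] $\sigma_z(a)=a$ and $\sigma_z(b)=b$ for all $\sigma\in I$;
\item[(ii)] for all $i,j$, the $(i,j)$ entries of $\Ad(h^{-1})a$ and of
$\Ad(h^{-1})b$ have valuation at least $\chi_j(x)-\chi_i(x)$;
\item[(iii)] $g=a^nb^n$.
\end{enumerate}
This is a Denef-Pas formula in $z$, $h$ and $g$. Condition (i) says that
$a,b\in\bG_z(F')$, and by Lemma~\ref{lem:matrix} condition (ii) says that they
fix $hx$. By Proposition~\ref{prop:powers}, the formula defines
$\bG_z(F)_{hx,0}$.

For the last two assertions take, respectively, $x=x_\ff$ with $h$ the twisting
that comes with $z$, and $x=0$ with $h=1$.
\end{proof}

\begin{rem}
Finitely many of the families $\cG_x$ account for all parahorics of all the
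groups $\bG_z(F)$, whatever the cocycle. Indeed, each parahoric is attached to a
point $y\in\cB(\bG_z,F)$ that is the barycentre of a facet of the reduced
building over $K$. By Steinberg's theorem, some $h_0\in\bH^\ad(EK)$ induces a
$K$-isomorphism $\bG_{z^\ast}\to\bG_z$. Since $\bG_{z^\ast}(K)$ is transitive on
alcoves, we can arrange that $y=h_0x$, where $x$ is the barycentre of a face of
the standard alcove of $\bG_{z^\ast}$ over $K$. We also have $y=h_1x'$ with
$h_1\in\bH^\ad(E)$ and $x'\in\R\Phi^\vee$. The points $x$ and $x'$ are conjugate
under $\bH^\ad(EK)$, hence under its extended affine Weyl group, which is the
same as that of $\bH^\ad(E)$. So $y=hx$ for some $h\in\bH^\ad(E)$.
\end{rem}

\subsection{Application to the canonical measure}

Gross \cite[\S 4]{Gross} attaches a canonical parahoric to a quasi-split group
by selecting a special vertex from its local Dynkin diagram. For the groups
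$\bG_{z^\ast}$ we may therefore take this vertex to be a point
$x_0\in\Q\Phi^\vee$ that depends only on $\Xi$. Following \cite{GR}, the
\emph{canonical measure} on $\bG_{z^\ast}(F)$ is the Haar measure for which
$\bG_{z^\ast}(F)_{x_0,0}$ has volume $1$. It is carried to inner forms by
pulling back differential forms: if it equals $\kappa|\omega^\ast|$, where
$\kappa>0$ and $\omega^\ast$ is an invariant $F$-rational form of top degree,
and if $\psi:\bG_z\to\bG_{z^\ast}$ is the inner twisting, then
$\mu_z^\can=\kappa|\psi^\ast\omega^\ast|$.

We use the following basic property of motivic integration. A definable family
of nonzero invariant forms $\omega_z$ of top degree gives a family of motivic
measures on $\cG$, which specialize to the $|\omega_z|$ for large $p$; and the
volumes of a definable family of compact open subsets are given, for large $p$,
by a motivic function of the parameters. See \cite{CL08}, \cite[\S 9]{CL10} and,
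for the present setting, \cite[\S 3.5]{CGH} and \cite[\S 2.3]{GH}.

\begin{thm}\label{thm:measure}
For each $\Xi$ there are $M>0$, a family of motivic measures $\mu_z^\mot$ on
$\cG\to Z_\Xi$, and a motivic function $c$ on $Z_\Xi$ such that, for all
$F\in\loc_M$ and $z\in Z_\Xi(F)$, we have $c_F(z)>0$ and
\[
c_F(z)\,\mu_z^\can=\mu_{z,F}^\mot .
\]
\end{thm}

\begin{proof}
Let $\omega$ generate the $\Z$-module of invariant forms of top degree on $\bH$.
Inner automorphisms fix $\omega$, and $\theta_\sigma$ multiplies it by a sign
$\epsilon(\sigma)$. So for $\lambda\in E$, the form $\lambda\omega$ is
$F$-rational on $\bG_z$ exactly when $\sigma(\lambda)=\epsilon(\sigma)\lambda$
for all $\sigma\in\Gamma$. By Hilbert's Theorem 90, the solutions form a line in
$E=F^{|\Gamma|}$. Let $\lambda(z^\ast)$ be the point of this line whose first
nonzero coordinate is $1$. Then $\omega_z=\lambda(z^\ast)\omega$ is a definable
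family of invariant forms, compatible with inner twisting. Let $\mu_z^\mot$ be
the associated motivic measures, and put
\[
c(z)=\mu^\mot_{(z^\ast,1)}\bigl((\cG_{x_0})_{((z^\ast,1),1)}\bigr).
\]
By Theorem~\ref{thm:main} this is a motivic function, and for large $p$ its value
$c_F(z)$ is the volume of the canonical parahoric of $\bG_{z^\ast}(F)$ under
$|\omega_{(z^\ast,1)}|$. Thus $c_F(z)>0$, and the canonical measure on
$\bG_{z^\ast}(F)$ is $c_F(z)^{-1}|\omega_{(z^\ast,1)}|$. Pulling back gives
$\mu_z^\can=c_F(z)^{-1}|\omega_z|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLR}
S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models},
Springer, Berlin, 1990.

\bibitem{BT1}
F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local. I},
Publ. Math. IH\'ES \textbf{41} (1972), 5--251.

\bibitem{BT2}
F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local. II},
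Publ. Math. IH\'ES \textbf{60} (1984), 5--184.

\bibitem{CGH}
R.~Cluckers, J.~Gordon and I.~Halupczok, \emph{Local integrability results in
harmonic analysis on reductive groups in large positive characteristic},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{47} (2014); arXiv:1111.7057.

\bibitem{CHL}
R.~Cluckers, T.~Hales and F.~Loeser, \emph{Transfer principle for the
fundamental lemma}, On the stabilization of the trace formula, International
Press, 2011, 309--347.

\bibitem{CL08}
R.~Cluckers and F.~Loeser, \emph{Constructible motivic functions and motivic
integration}, Invent. Math. \textbf{173} (2008), 23--121.

\bibitem{CL10}
R.~Cluckers and F.~Loeser, \emph{Constructible exponential functions, motivic
Fourier transform and transfer principle}, Ann. of Math. (2) \textbf{171}
(2010), 1011--1065.

\bibitem{GH}
J.~Gordon and T.~Hales, \emph{Endoscopic transfer of orbital integrals in large
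residual characteristic}, Amer. J. Math. \textbf{138} (2016); arXiv:1502.07368.

\bibitem{GR}
J.~Gordon and D.~Roe, \emph{The canonical measure on a reductive $p$-adic group
is motivic}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{50} (2017);
arXiv:1507.02619.

\bibitem{Gross}
B.~H.~Gross, \emph{On the motive of a reductive group}, Invent. Math.
\textbf{130} (1997), 287--313.

\bibitem{HLS}
C.~Y.~Hui, M.~Larsen and A.~Shalev, \emph{The Waring problem for Lie groups and
Chevalley groups}, Israel J. Math. \textbf{210} (2015); arXiv:1404.4786.

\bibitem{PR}
G.~Pappas and M.~Rapoport, \emph{On tamely ramified $\mathcal G$-bundles on
curves}, arXiv:2209.13457.

\bibitem{Prasad}
G.~Prasad, \emph{Finite group actions on reductive groups and buildings and
tamely-ramified descent in Bruhat-Tits theory}, Amer. J. Math. \textbf{142}
(2020); arXiv:1705.02906.

\bibitem{Spice}
L.~Spice, \emph{Topological Jordan decompositions}, J. Algebra \textbf{319}
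(2008), 3141--3163.

\bibitem{Springer}
T.~A.~Springer, \emph{Linear algebraic groups}, 2nd ed., Birkh\"auser, Boston,
1998.

\bibitem{Tits}
J.~Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math.
\textbf{33}, Part 1, Amer. Math. Soc., 1979, 29--69.

\end{thebibliography}

\end{document}
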